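\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hol}{\operatorname{Hol}}

\begin{document}

\title[Proper unipotent actions with three-dimensional quotients]{Proper unipotent actions on $\C^n$\\ with three-dimensional quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $n$, a proper action of an $(n-3)$-dimensional unipotent group on $\C^n$ which preserves a coordinate is a translation. The case $n=4$ is Kaliman's theorem, and $n-3$ cannot be replaced by $n-4$. If the action preserves a polynomial whose general fibers are affine spaces, then it is a translation exactly when all fibers of this polynomial are normal. We also relate the possibility of replacing properness by smoothness of the quotient to the Jacobian conjecture for the plane.
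\end{abstract}

\maketitle

\section*{Introduction}

An algebraic action of a unipotent group $U$ on a complex variety $X$ is proper if the morphism $U\times X\to X\times X$, $(u,x)\mapsto(x,u.x)$, is proper. Such an action is free. We call an action \emph{equivariantly trivial} if $X$ is equivariantly isomorphic to $Y\times U$, where $U$ acts on the second factor only, by left multiplication. We call it a \emph{translation} if moreover $Y$ is an affine space. For $U=G_a$ this is a translation in the usual sense, in suitable polynomial coordinates.

Free $G_a$-actions on $\C^2$ and $\C^3$ are translations \cite{Re,Ka04}. Winkelmann \cite{Wi} showed that this fails for free actions on $\C^4$ and for proper actions on $\C^5$. Dubouloz, Finston and Jaradat \cite{DFJ} proved that proper triangular $G_a$-actions on $\C^4$ are translations, and Kaliman \cite{Ka18} extended this to all proper $G_a$-actions on $\C^4$ which preserve a coordinate. For unipotent groups of higher dimension, actions with quotients of dimension at most one are studied in \cite{DEFM}. Our first result says that what matters in Kaliman's theorem is the dimension of the quotient.

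\begin{thm}\label{A}
Let $n\geq4$ and let a unipotent group of dimension $n-3$ act properly on $\C^n$. If the action preserves a coordinate, then it is a translation.
\end{thm}

The dimension of the group is optimal for each $n\geq5$. Indeed, Winkelmann's proper action on $\C^5$ preserves a coordinate and has a nonaffine quotient. Its product with the translation action of $G_a^{n-5}$ on $\C^{n-5}$ is a counterexample with a group of dimension $n-4$.

The coordinate can be replaced by a polynomial whose special fibers are not known in advance. In this form the result becomes a criterion. A variety is called \emph{unibranch} if its normalization morphism is bijective.

\begin{thm}\label{B}
Let a unipotent group of dimension $n-3$ act properly on $\C^n$, preserving a polynomial $f$ whose general fibers are isomorphic to $\C^{n-1}$. The following are equivalent:
\begin{enumerate}
\item the action is a translation;
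\item $f$ is a coordinate;
\item all fibers of $f$ are normal.
\end{enumerate}
If the fibers of $f$ are only assumed to be unibranch, then the action is still equivariantly trivial.
\end{thm}

Both theorems follow from a statement about families. We say that an irreducible variety has \emph{property} (L) if every smooth affine curve dominated by its normalization is isomorphic to $\C$.

\begin{thm}\label{C}
Let a unipotent group $U$ act on a normal irreducible affine variety $X$, and let $\varphi:X\to B$ be a surjective invariant morphism onto a smooth affine curve. Suppose that
\begin{itemize}
\item the general fibers of $\varphi$ are equivariantly isomorphic to $\C^2\times U$;
\item every fiber of $\varphi$ is reduced, irreducible and unibranch, and has property {\rm(L)}.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item The algebra $\C[X]^U$ is finitely generated. Every fiber of $Y=\Spec\C[X]^U$ over $B$ is the product of $\C$ and a curve with normalization $\C$.
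\item If the action is proper, then $X$ is equivariantly isomorphic to $Y\times U$ over $Y$.
\item If the action is proper and the fibers of $\varphi$ are normal, then $Y$ is a vector bundle of rank two over $B$.
\end{enumerate}
\end{thm}

The closest earlier result is \cite[Theorem 0.2]{Ka18}, where $U=G_a$. It contains (1) for factorial $X$, without the unibranch hypothesis; see also \cite{BD}. To obtain (2) and (3), it assumes that $X$ is factorial and Cohen--Macaulay, that all fibers are normal, and that the action is equivariantly trivial on \emph{every} fiber. In Theorem \ref{C} triviality on the special fibers is a conclusion. So the theorem gives more even for $U=G_a$, and this is what makes Theorem \ref{B} possible.

As in \cite{Sa,Ka18}, we construct $Y$ by a chain of affine modifications. Two devices used for this are taken from \cite[Sections 4 and 6]{Ka18}: transversal germs with equalized multiplicities, and extraction of roots of monic polynomials. We encode the germs in one characteristic polynomial, which stays monic along the whole chain. The new step is to use this polynomial once more after the chain has ended. If the action is proper, it confines each fiber of $X\to Y$ to finitely many orbits (Proposition \ref{finite}). This replaces the study of fibered products in \cite{Ka18}, and it uses neither the dimension of $U$ nor a section of the action on the special fiber.

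Kaliman asks at the end of \cite{Ka18} whether a free $G_a$-action on $\C^4$ with quotient $\C^3$ is a translation. For actions preserving a coordinate we can say the following. Let $(\mathrm F_n)$ be this statement: \emph{if a unipotent group $U$ of dimension $n-3$ acts freely on $\C^n$, preserves a coordinate, acts properly on each of its level sets, and has a regular ring of invariants, then the action is a translation.} For $n=4$, properness on the level sets is automatic by \cite{Ka04}.

\begin{thm}\label{D}
The Jacobian conjecture for the plane implies $(\mathrm F_4)$, and it is equivalent to $(\mathrm F_n)$ for each $n\geq5$.
\end{thm}

In the last section Theorem \ref{A} is extended to all fields of characteristic zero. We do not decide whether \emph{every} proper $G_a$-action on $\C^4$ is a translation, and our answer to Kaliman's question is only conditional.

\section{Preliminaries}

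Throughout, $U$ is a unipotent group. If $U$ acts freely on a variety $X$, then $X$ is a $U$-torsor over an algebraic space $X/U$ of finite type, and $X/U$ is separated exactly when the action is proper.

We use the following results, valid in characteristic zero. Every form of the affine plane over a field is trivial (Kambayashi \cite{Kam}). A flat affine morphism of finite type onto a smooth affine curve, all of whose fibers (including the generic one) are affine planes, is a vector bundle of rank two (Sathaye \cite{Sa} and Bass--Connell--Wright \cite{BCW}).

\begin{lem}\label{torsor}
If $W$ is a variety with $H^1(W,\cO_W)=0$, for instance an affine one, then every $U$-torsor over $W$ is trivial.
\end{lem}

\begin{proof}
For $U=G_a$ this is the hypothesis. In general choose a central subgroup $G_a\subset U$. The induced $U/G_a$-torsor has a section by induction. The preimage of this section is a $G_a$-torsor over $W$, and so it has a section too.
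\end{proof}

The next two facts are consequences of classical results on surfaces.

\begin{prop}\label{plane}
A proper action of a unipotent group $U$ of dimension $m-2$ on $\C^m$ is a translation.
\end{prop}

\begin{proof}
The quotient $W=\C^m/U$ is a smooth separated algebraic space of dimension two. By \cite{CLO} and resolution of singularities it is open in a smooth proper one, and the latter is a projective surface \cite[Chapter V, \S4]{Kn}. Since $\C^m$ and $U$ are contractible, so is $W$. A smooth contractible algebraic surface is affine by Fujita's theorem \cite[\S2]{Fu82}. Lemma \ref{torsor} now gives $\C^m\simeq W\times U\simeq W\times\C^{m-2}$. Hence $W\simeq\C^2$ by the cancellation theorem for the plane \cite{Fu79,MS}.
\end{proof}

\begin{prop}\label{generic}
Let $\varphi:X\to B$ be an invariant morphism from an affine $U$-variety to a smooth affine curve, with general fibers equivariantly isomorphic to $\C^2\times U$. Then, for some dense open $B^*\subset B$, there is an equivariant isomorphism $\varphi^{-1}(B^*)\simeq B^*\times\C^2\times U$ over $B^*$.
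\end{prop}

\begin{proof}
All data are defined over a countable algebraically closed field $k_0\subset\C$. Choose a general point $b\in B$ which is not defined over $k_0$. It gives an embedding $k_0(B)\to\C$. Put $K=\C(B)$. The algebraically closed fields $\C$ and $\bar K$ have the same transcendence degree over $k_0(B)$, so they are isomorphic over $k_0(B)$. Such an isomorphism carries $\varphi^{-1}(b)$, with its action, to the geometric generic fiber $X_{\bar K}$.

Invariants commute with field extensions. Thus the ring of invariants of $X_K$ is a form of the polynomial ring in two variables, and it is a polynomial ring by Kambayashi's theorem. The morphism $X_K\to\mathbb A^2_K$ is a $U$-torsor, because it becomes one over $\bar K$. It is trivial by Lemma \ref{torsor}, whose proof works over $K$. A trivialization extends over a dense open subset of $B$.
\end{proof}

\section{Balanced transversals}

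By Proposition \ref{generic}, only finitely many fibers in Theorem \ref{C} need attention. We shrink $B$ and treat them one at a time.

\begin{nota}\label{local}
In Sections 2--4 the hypotheses of Theorem \ref{C} hold, and $t\in\C[B]$ has a single zero $o$, which is simple. We put $E=\varphi^{-1}(o)$ and assume that
\[
X\setminus E\simeq(B\setminus o)\times\C^2_{p,q}\times U
\]
equivariantly over $B\setminus o$. Let $A=\C[X]^U$, and write $\bar a$ for the restriction of $a\in A$ to $E$. As $E$ is reduced, $\bar a=0$ implies $a/t\in A$.

After multiplying $p$ and $q$ by powers of $t$ we have $p,q\in A$. We may also assume that $\bar p$ is not constant. Indeed, if $\bar p=c\in\C$, replace $p$ by $(p-c)/t$. This lowers by one the order of vanishing of the nonzero form $dt\wedge dp$ along $E$, so it can be repeated only finitely often.
\end{nota}

\begin{lem}\label{sigma}
There is a surjective regular function $\sigma:\tilde E\to\C$ on the normalization of $E$ such that every element of $\C[E]$ algebraic over $\C(\bar p)$ is a polynomial in $\sigma$.
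\end{lem}

\begin{proof}
The integral closure of $\C[\bar p]$ in $\C(E)$ is the ring of a smooth affine curve, and it is contained in $\C[\tilde E]$. By (L) it has the form $\C[\sigma]$. Again by (L), the function $\sigma$ omits no value. An element of $\C[E]$ algebraic over $\C(\bar p)$ is a rational function of $\sigma$, and this rational function has no poles since $\sigma$ is surjective.
\end{proof}

Write $\bar p=\pi(\sigma)$, where $\pi$ is a nonconstant polynomial. Since $E$ is unibranch, $\tilde E\to E$ is a homeomorphism in the classical topology. We may therefore regard $\sigma$ as a continuous function on $E$. Near $o$ we use $t$ as a coordinate on $B$.

\begin{lem}\label{balanced}
Let $x\in E$ and $c=p(x)$. There are a bidisc $\Delta$ with center $(0,c)$ in the $(t,p)$-plane, a normal complex surface $S$, possibly disconnected, a holomorphic map $\iota:S\to X$ with $x\in\iota(S)$, and an integer $m\geq1$ with the following properties.
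\begin{enumerate}
\item The map $(\varphi,p)\circ\iota$ is a finite flat map of $S$ onto $\Delta$.
\item Let $(0,c')\in\Delta$ with $c'\ne c$, and let $s'\in\pi^{-1}(c')$. Then the fiber of $S$ over $(0,c')$ has exactly $m$ points, counted with multiplicity, at which $\sigma\circ\iota=s'$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $s\in\pi^{-1}(c)$ choose $x_s\in E$ with $\sigma(x_s)=s$, taking $x_s=x$ for $s=\sigma(x)$. The set $\{t=0,\ p=c\}$ has codimension two in $X$. Hence $t,p-c$ extend to a system of parameters at $x_s$. The remaining parameters cut out a germ of pure dimension two which is finite over the $(t,p)$-plane. Let $S_s$ be the normalization of one of its components. It is Cohen--Macaulay, hence flat over this plane.

Represent all the germs $S_s$ by surfaces finite over a small bidisc $\Delta=\Delta_1\times\Delta_2$. We can assume that $\pi^{-1}(\Delta_2)$ is a disjoint union of discs $D_s\ni s$, that $\pi$ is unramified on $D_s\setminus s$, and, by continuity, that $\sigma$ maps the curve $\{t=0\}\subset S_s$ into $D_s$. Since $\pi(\sigma)=p$, this map is holomorphic and finite on the normalization of each component of the curve. Let $m_s\geq1$ be the sum of the degrees of these maps, weighted by the multiplicities of the components in the divisor of $t$.

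For $s'\in D_s\setminus s$, the fiber of $S_s$ over $(0,\pi(s'))$ then has exactly $m_s$ points with $\sigma=s'$, counted with multiplicity. Take a common multiple $m$ of the numbers $m_s$, and let $S$ be the disjoint union, over all $s$, of $m/m_s$ copies of $S_s$.
\end{proof}

\begin{defi}\label{char}
We call $S$ a \emph{balanced transversal} through $x$. Its degree over $\Delta$ is $d=m\deg\pi$. Its \emph{characteristic polynomial} is the monic polynomial $P\in\Hol(\Delta)[T]$ of degree $d$ whose value at a point of $\Delta$ is
\[
\prod_z\bigl(T-q(\iota(z))\bigr),
\]
where $z$ runs through the fiber of $S$ over that point, with multiplicities.
\end{defi}

\section{Construction of the affine quotient}

\begin{defi}\label{chain}
A \emph{chain} is a sequence $q_0=q,q_1,\dots,q_i$ in $A$ obtained by the following rule. Put
\[
C_j=\C[\bar p,\bar q_0,\dots,\bar q_{j-1}]\subset\C[E].
\]
For each $j<i$ we require that $\bar q_j$ be algebraic over $\Frac C_j$, and that its monic minimal polynomial $g_j$ have coefficients in $C_j$. Let $n_j=\deg g_j$ and $d_j=n_0\cdots n_{j-1}$. Then $C_{j+1}=C_j[T]/(g_j)$. Consequently $C_j$ is free of rank $d_j$ over $\C[\bar p]$, with a basis given by the \emph{reduced monomials}
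\[
q_0^{a_0}\cdots q_{j-1}^{a_{j-1}},\qquad 0\le a_l<n_l .
\]
Expand the coefficients of $g_j$ in this basis, and read $g_j(q_j)$ as a polynomial $G_j$ in $p,q_0,\dots,q_j$. It vanishes on $E$, and the rule is $q_{j+1}=G_j/t$.

Given a chain, we put $A_i=\C[B][p,q_0,\dots,q_i]$ and $Y_i=\Spec A_i$.
\end{defi}

Note that $A_i[1/t]=A[1/t]$, and that $C_i\subset\C[\sigma]$ by Lemma \ref{sigma}.

\begin{lem}\label{basic}
Let $q_0,\dots,q_i$ be a chain.
\begin{enumerate}
\item $A_i/tA_i$ is a polynomial ring over $C_i$ in the class of $q_i$.
\item The products $Mq_i^l$, where $l\geq0$ and $M$ is a reduced monomial in $q_0,\dots,q_{i-1}$, are polynomials in $q$ over $\C[t^{\pm1},p]$ whose leading coefficients are powers of $t$. There is exactly one of each degree, and $q_i^l$ has degree $ld_i$.
\item The number $i$ does not exceed the order of vanishing of $dt\wedge dp\wedge dq$ along $E$.
\end{enumerate}
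\end{lem}

\begin{proof}
Statement (1) is clear for $i=0$. If it holds for $j<i$, then $t,G_j$ is a regular sequence in $A_j$. Hence $A_{j+1}=A_j[T]/(tT-G_j)$ and $A_{j+1}/tA_{j+1}=C_{j+1}[T]$.

Statement (2) also follows by induction, since $q_j^{n_j}$ is the only term of $G_j$ of the highest degree in $q$.

For (3), let $\nu_j\geq0$ be the order of $\omega_j=dt\wedge dp\wedge dq_j$ along $E$. It is defined because $X$ is smooth at general points of $E$. We have
\[
t\,\omega_{j+1}=\sum_{l\le j}\frac{\partial G_j}{\partial q_l}\,\omega_l ,
\]
and the coefficient of $\omega_j$ restricts to $g_j'(\bar q_j)\neq0$ on $E$. By induction $\nu_l>\nu_j$ for $l<j$, so $\nu_{j+1}=\nu_j-1$. Thus $i\le\nu_0$.
\end{proof}

By (1), for general $c'$ the fiber of $Y_i$ over $(t,p)=(0,c')$ is a reduced union of $d_i$ disjoint lines, each with coordinate $q_i$. The next lemma is where the balancing is used.

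\begin{lem}\label{key}
Let $q_0,\dots,q_i$ be a chain, let $S$ be a balanced transversal with characteristic polynomial $P$, and put $e=d/d_i$. Then $e$ is an integer, and for some integer $k$ the function $P_i=t^kP(q)$ has the form
\begin{equation}\label{monic}
P_i=q_i^e+a_{e-1}q_i^{e-1}+\dots+a_0,
\end{equation}
where each $a_l$ is a linear combination of the reduced monomials in $q_0,\dots,q_{i-1}$ with coefficients in $\Hol(\Delta)$. For general $(0,c')\in\Delta$, the divisor of $P_i$ on the fiber of $Y_i$ over $(0,c')$ is the direct image of the fiber of $S$ over $(0,c')$.
\end{lem}

\begin{proof}
We have $\C(\bar p)\subset\Frac C_i\subset\C(\sigma)$, so $d_i$ divides $\deg\pi$ and $e$ is an integer. Expand $P(q)$ in the products of Lemma \ref{basic}(2), with coefficients in $\Hol(\Delta)[1/t]$. The coefficient of $q_i^e$ is a power of $t$, and all other products which occur have $l<e$. Let $k$ be the least integer for which all coefficients of $P_i=t^kP(q)$ are holomorphic. Then $P_i$ is a holomorphic function on the part of $Y_i$ over $\Delta$.

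Take a general $c'$. Not all coefficients of $P_i$ vanish at $(0,c')$, and the products $Mq_i^l$ are linearly independent on the fiber of $Y_i$ over this point. Hence $P_i$ is not identically zero on at least one of the $d_i$ lines of the fiber. Let $\ell$ be any line with this property.

The functions $t$ and $p-c'$ cut out the reduced smooth curve $\ell$ near its points. Therefore the surface $W=\{p=c'\}\subset Y_i$ is smooth along $\ell$, and near $\ell$ the divisor of $t$ on $W$ is $\ell$. Let $\Gamma$ be the divisor of $p-c'$ on $S$. By Definition \ref{char}, over $t\neq0$ the divisor of $P_i$ on $W$ is the direct image of $\Gamma$. Neither of these two divisors contains $\ell$, so they also agree in a neighborhood of $\ell$. By the projection formula, the divisor of $P_i|_\ell$ is the direct image of the part of the fiber of $S$ over $(0,c')$ which maps to $\ell$.

The line $\ell$ lies over a general point of $\Spec C_i$, and there are $(\deg\pi)/d_i$ values of $\sigma$ over this point. By Lemma \ref{balanced}(2), the polynomial $P_i|_\ell$ thus has $m(\deg\pi)/d_i=e$ zeros. So the coefficient of $q_i^e$ in $P_i$ does not vanish for $t=0$. Being a power of $t$, it equals $1$, which proves \eqref{monic}. Now $P_i$ vanishes identically on none of the lines, and the description of its zeros applies to all of them.
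\end{proof}

\begin{thm}\label{fg}
There is a chain $q_0,\dots,q_r$ such that $\bar q_r$ is transcendental over $\C(\bar p)$. For this chain $A=A_r$ and $A/tA=C_r[T]$, where $\C[\bar p]\subset C_r\subset\C[\sigma]$.
\end{thm}

\begin{proof}
Let $q_0,\dots,q_i$ be a chain with $\bar q_i$ algebraic over $\C(\bar p)$, so that $\bar q_i\in\C[\sigma]$. Let $g_i$ be the minimal polynomial of $\bar q_i$ over $\Frac C_i$, and let $n_i$ be its degree. We claim that $g_i\in C_i[T]$, that is, the chain can be prolonged.

Write the coefficients of $g_i$ as linear combinations of the reduced monomials over $\C(\bar p)$. We must show that the rational functions which occur have no pole at any given $c\in\C$. As $\bar p$ is surjective, there is a balanced transversal through a point of $E$ with $p=c$. Apply Lemma \ref{key} to it.

Consider the values of $\sigma$ over a general point of $\Spec C_i$. On them $\bar q_i$ takes each root of the specialization of $g_i$ equally often, and each of them carries $m$ points of $S$. Hence $n_i$ divides $e$, and on every line over a general point $(0,c')\in\Delta$ we have an equality of monic polynomials
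\[
P_i=g_i^{\,e/n_i}.
\]
The coefficients of a monic polynomial are universal polynomials over $\Q$ in the coefficients of any given power of it. By \eqref{monic}, the coefficients of $g_i$ therefore agree near $p=c$ with combinations of the reduced monomials whose coefficients are holomorphic in $p$. The reduced monomials are linearly independent on a general fiber of $\Spec C_i\to\C$. So our rational functions are holomorphic at $c$, and the claim follows.

By Lemma \ref{basic}(3) a chain cannot be prolonged indefinitely. Hence we reach one for which $\bar q_r$ is transcendental. Then $A_r/tA_r=C_r[T]\to\C[E]$ is injective, that is, $tA\cap A_r=tA_r$. Together with $A_r[1/t]=A[1/t]$ this gives $A=A_r$.
\end{proof}

\section{Consequences of properness}

We keep Notation \ref{local} and assume now that the action is proper. Let $q_0,\dots,q_r$ be the chain of Theorem \ref{fg}, let $Y=Y_r=\Spec A$, and let $\varrho:X\to Y$ be the quotient morphism.

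\begin{prop}\label{finite}
Every fiber of $\varrho$ is a finite union of orbits.
\end{prop}

\begin{proof}
Over $B\setminus o$ the fibers are single orbits. Let $x\in E$ and $c=p(x)$. Choose a balanced transversal $\iota:S\to X$ through $x$, and let $P_r$ be given by Lemma \ref{key}. The function $h=P_r\circ\varrho$ is holomorphic on the part of $X$ over $\Delta$. By Definition \ref{char}, $h\circ\iota$ vanishes where $t\ne0$, and hence on all of $S$. Thus $h(x)=0$, and $h$ vanishes on the whole fiber $F=\varrho^{-1}(\varrho(x))$.

The morphism $(\bar p,\bar q_r):E\to\C^2$ is dominant, so it is a submersion on a dense open subset of $E$. On the other hand, $C_r$ is finite over $\C[\bar p]$. So \eqref{monic} shows that, on $E\cap\{h=0\}$, the function $q_r$ takes finitely many values for each value of $p$. Therefore $h$ does not vanish identically on any nonempty open subset of $E$. The zero set of $h$ has pure codimension one in $X$, so it is the closure of its part outside $E$.

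Let $x'\in F$. By the above, $x'$ is the limit of points $x_j$ with $h(x_j)=0$ and $t(x_j)\ne0$. By the definition of $P$ there is $z_j\in S$ such that $\varphi$, $p$ and $q$ have the same values at $x_j$ and at $\iota(z_j)$. Thus $x_j$ and $\iota(z_j)$ lie in one orbit. Since $S$ is finite over $\Delta$, a subsequence of $(z_j)$ converges to a point $z$ over $(0,c)$. The action is proper, so the set of pairs of points lying in one orbit is closed in $X\times X$. Hence $x'\in U.\iota(z)$. There are only finitely many points $z$ over $(0,c)$, and we are done.
\end{proof}

\begin{thm}\label{trivial}
The morphism $\varrho:X\to Y$ is a trivial $U$-torsor.
\end{thm}

\begin{proof}
The induced morphism $X/U\to Y$ is separated and birational, and it is quasi-finite by Proposition \ref{finite}. An algebraic space which is separated and quasi-finite over a scheme is a scheme \cite[Chapter II, \S6]{Kn}. The variety $Y$ is normal because $X$ is. By Zariski's Main Theorem, $X/U\to Y$ is an open immersion. The complement $Z$ of its image lies in the fiber $Y_o=\Spec C_r\times\C$.

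Since $C_r\subset\C[\sigma]$, the normalization of $Y_o$ is $\C^2$. The dominant morphism $E\to Y_o$ lifts to a dominant morphism $\tilde E\to\C^2$. If $Z$ contained a curve, then an equation of a curve over it in $\C^2$ would give a nonconstant invertible function on $\tilde E$, contrary to (L). Hence $Z$ is finite.

The ring $A/tA=C_r[T]$ is Cohen--Macaulay of dimension two, so $Y$ has depth three at the points of $Z$. Consequently
\[
H^1(Y\setminus Z,\cO_Y)=H^2_Z(Y,\cO_Y)=0 .
\]
By Lemma \ref{torsor}, $X\simeq(Y\setminus Z)\times U$. Then $Y\setminus Z$ is affine, because $X$ is, and its ring of regular functions is $A$. Thus $Z$ is empty.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{C}}
By Proposition \ref{generic}, every point of $B$ has an affine neighborhood over which Notation \ref{local} applies. Statement (1) is local on $B$, so it follows from Theorem \ref{fg}. If the action is proper, then $X\to Y$ is a $U$-torsor by Theorem \ref{trivial}. It is trivial by Lemma \ref{torsor}, which proves (2).

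In this case each fiber of $\varphi$ is isomorphic to $C\times\C\times U$, where $C$ is the curve from (1). If the fiber is normal, then $C\simeq\C$. Under the hypothesis of (3), all closed fibers of $Y\to B$ are therefore planes, and so is the generic fiber by Proposition \ref{generic}. Now (3) follows from \cite{Sa,BCW}. \qed

\begin{rem}
Property (L) cannot be omitted in (2). Let $G_a$ act on $SL_2\times\C$ by adding multiples of the first column to the second, and let $\varphi$ be an entry of the first column. All other hypotheses hold, but the geometric quotient is $(\C^2\setminus0)\times\C$.

Normality cannot be omitted in (3). This is shown by $X=Y\times U$ and $\varphi=x$, where $Y$ is the Russell cubic $x+x^2y+z^2+w^3=0$.
\end{rem}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
Theorem \ref{A} is contained in Theorem \ref{B}, so we prove the latter. Put $N=n-1$. By Propositions \ref{plane} and \ref{generic} there is a dense open $B^*\subset\C$ such that
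\[
X^*:=f^{-1}(B^*)\simeq B^*\times\C^2\times U\simeq B^*\times\C^N .
\]
Let $c\notin B^*$ and $E=f^{-1}(c)$. Every factor of $f-c$ is invertible on $X^*$, so it is a rational function of $f$. It is then a polynomial in $f$, because $f$ is surjective. Thus $f-c$ is irreducible, and $E$ is reduced and irreducible.

Suppose that $E$ is unibranch. We check (L), using cohomology with rational coefficients. In the exact sequence
\[
H_c^{2N-1}(\C^n)\to H_c^{2N-1}(\C^n\setminus X^*)\to H_c^{2N}(X^*)=H^0_c(B^*)
\]
both outer terms vanish. Hence $H_c^{2N-1}(\tilde E)=H_c^{2N-1}(E)=0$. The singular locus of $\tilde E$ has dimension at most $N-2$, so the smooth locus $E^\circ$ of $\tilde E$ also has $H_c^{2N-1}(E^\circ)=0$. By Poincar\'e duality $H_1(E^\circ)=0$. A dominant morphism from a smooth variety to a smooth curve is surjective on first rational homology, and the only smooth affine curve with $H_1=0$ is $\C$. This proves (L).

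So Theorem \ref{C} applies when the fibers of $f$ are unibranch, and the action is then equivariantly trivial. If they are normal, then $Y$ is a vector bundle over the line with coordinate $f$. Hence $\C^n\simeq\C^3\times U$, with $f$ a coordinate on the first factor. Thus (3) implies (1) and (2). Clearly (2) implies (3).

Finally, if (1) holds, then $f$ is a polynomial on the quotient $\C^3$ with general fibers $\C^2$. Such a polynomial is a coordinate by the main theorem of \cite{Ka02}, and (2) follows. \qed

\subsection{Proof of Theorem \ref{D}}
Consider an action on $X=\C^n$ as in $(\mathrm F_n)$, with invariant coordinate $t$ and level sets $X_c$. By Proposition \ref{plane}, $X_c\simeq\C^2\times U$ equivariantly for all $c$. Theorem \ref{C}(1) gives an affine threefold $Y$, smooth by hypothesis, with fibers $Y_c=C_c\times\C$. The morphism $\beta:X/U\to Y$ is an isomorphism over a dense open subset of the $t$-line. It restricts to dominant morphisms
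\[
\beta_c:X_c/U=\C^2\to C_c\times\C .
\]
Each $\beta_c$ is generically \'etale, so $\beta$ is \'etale at the general points of every fiber. As $X/U$ and $Y$ are smooth, the locus where $\beta$ is not \'etale is the zero set of a Jacobian. It contains no divisor, so it is empty.

By Lemma \ref{sigma}, $X_c$ maps onto $C_c$. Since $\beta_c$ is \'etale, $C_c$ is smooth, that is, $C_c\simeq\C$. Thus $Y\simeq\C^3$ by \cite{Sa,BCW}, and each $\beta_c$ is an \'etale endomorphism of the plane. If the Jacobian conjecture holds for the plane, then $\beta$ is \'etale and bijective, hence an isomorphism. The action is then a translation by Lemma \ref{torsor}.

Conversely, let $\gamma:\C^2\to\C^2$ be \'etale. Let $a\in G_a^2$ act on $(t,x,y)\in\C\times\C^2\times\C^2$ by
\[
a.(t,x,y)=\Bigl(t,\ x+ta,\ y-\frac{\gamma(x+ta)-\gamma(x)}{t}\Bigr).
\]
For $t=0$ this reads $y\mapsto y-\gamma'(x)a$. So the action is a translation on every level set of $t$, and in particular it is free. The function $t$ and the two components of $\gamma(x)+ty$ generate the invariants after $t$ is inverted. These two components stay algebraically independent modulo $t$. Hence the three functions generate the ring of invariants, which is therefore a polynomial ring.

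Take the product of this action with the translation action of $G_a^{n-5}$ on $\C^{n-5}$. If $(\mathrm F_n)$ holds, then the invariants separate the orbits. For $t=0$ this says that $\gamma$ is injective, so $\gamma$ is an automorphism. \qed

\subsection{Other ground fields}

\begin{thm}
Let $\bk$ be a field of characteristic zero. Every proper action of an $(n-3)$-dimensional unipotent $\bk$-group $U$ on $\mathbb A^n_\bk$ which preserves a coordinate $t$ is a translation over $\bk$.
\end{thm}

\begin{proof}
The group and the action are defined over a finitely generated subfield, and properness is not affected by field extensions. So we may assume that $\bk\subset\C$. Let $Y$ be the spectrum of the ring of invariants. By the proof of Theorem \ref{B}, $Y_\C\simeq\C^3$ with $t$ as a coordinate, and $\C^n\to Y_\C$ is a torsor.

By descent, $Y$ is of finite type and $\mathbb A^n_\bk\to Y$ is a $U$-torsor. All fibers of $t:Y\to\mathbb A^1_\bk$ are forms of the plane, hence planes by \cite{Kam}. Thus $Y\simeq\mathbb A^3_\bk$ by \cite{Sa,BCW}, and the torsor is trivial as in Lemma \ref{torsor}.
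\end{proof}

\subsection{Final remark}
A translation preserves a coordinate. So, among proper unipotent actions on $\C^n$ with three-dimensional quotient, the hypothesis of Theorem \ref{A} characterizes translations. We do not know whether it holds automatically for $n=4$. If it does, then $Y\times\C\simeq\C^4$ implies $Y\simeq\C^3$, which is an open case of the cancellation problem (see \cite{ADWW}).

The construction in the proof of Theorem \ref{D} needs a group of dimension at least two. This leaves the following question.

\medskip
\emph{Can $(\mathrm F_4)$ be proved without the Jacobian conjecture for the plane?}

\end{document}
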